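\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp adaptation for L\'evy processes]{Sharp adaptive estimation for pure jump L\'evy processes under an optimal moment condition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pure jump L\'evy process with L\'evy density $\nu$ is sampled $n$ times at a fixed step, and $g(x)=x\nu(x)$ is estimated under the $\LL^2$-loss. We select the cutoff of the spectral estimator by an explicit penalty. The resulting oracle inequality has leading constant $1+\eps$, no logarithmic factor and a remainder of order $1/n$. It requires only that $g\in\LL^2$ and that the increments satisfy $\E[Z^2\ln(e+|Z|)]<\infty$. Nothing is assumed on the decay of the characteristic function or on the smoothness of $g$. The moment condition is optimal: if the logarithm is replaced by any weight of smaller order, no estimator stays within a constant factor of the oracle for all $g$. For the weight $\ln^s$, $0\le s<1$, we show that the price of adaptation is $(\ln n)^{1-s}$. Minimax rates on Sobolev balls are deduced.
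\end{abstract}
\maketitle

\noindent{\sc Keywords.} Adaptive estimation; Deconvolution; L\'evy process; Lower bound; Oracle inequality.

\section{Introduction}
L\'evy processes are the basic continuous-time models with jumps (see Sato (1999) for the theory and Cont and Tankov (2004) for their use in finance). When such a process is recorded at a fixed step $\Delta$, individual jumps are not seen. Recovering the L\'evy measure is then a deconvolution problem in which the noise has the unknown law of the data (Neumann and Reiss (2009)).

Let $(L_t)$ be the sum of its jumps, with L\'evy density $\nu$, and let $Z_k=L_{k\Delta}-L_{(k-1)\Delta}$, $k=1,\dots,n$. If $g(x)=x\nu(x)$ is integrable, the characteristic function $\psi$ of $Z_1$ satisfies
\begin{equation}\label{basic}
\psi(u)=\exp\Big(\Delta\int(e^{iux}-1)\nu(x)dx\Big),\qquad \psi'(u)=i\Delta g^*(u)\psi(u),
\end{equation}
where $g^*(u)=\int e^{iux}g(x)dx$. Inserting empirical quantities in (\ref{basic}) and inverting on $[-\pi m,\pi m]$ gives an estimator $\hat g_m$ of the function $g_m$ defined by $g_m^*=g^*\1_{[-\pi m,\pi m]}$. The benchmark for a data-driven choice of $m$ is
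\begin{equation}\label{oracle}
\Or_n(g)=\inf_{m\ge0}\big\{\|g-g_m\|^2+v_n(m)\big\},\qquad
v_n(m)=\frac{\E(Z_1^2)}{2\pi n\Delta^2}\int_{-\pi m}^{\pi m}\frac{du}{|\psi(u)|^2}.
\end{equation}

Comte and Genon-Catalot (2010) introduced a penalized choice of $m$. In Theorem 4.2 of their 2008 preprint, they bound its risk by
$$C\inf_{m\le m_n}\{\|g-g_m\|^2+{\rm pen}(m)\}+K\frac{\ln^2n}{n},$$
where ${\rm pen}(m)$ is a multiple of $v_n(m)$. They assume eight moments, two-sided polynomial bounds on $|\psi|$, some Sobolev regularity of $g$, and $\int x^2g^2(x)dx<\infty$. Moreover, $m_n$ must be chosen according to the unknown decay of $\psi$. Kappus (2014) dispensed with the knowledge of this decay for linear functionals of $g$, using an exponential moment and logarithmic factors in the penalty. Kappus and Mabon (2014) treat the related problem of deconvolution with an unknown error law. Kappus (2015) gives $\LL^2$-bounds for deterministic bandwidths under four moments, with lower bounds when $\psi$ decays polynomially. For compound Poisson processes, where $|\psi|$ is bounded below, Duval and Kappus (2018) adapt up to a logarithmic factor, and Coca (2018) reaches the minimax rates for $\nu$ on Besov balls. To our knowledge, it has remained open whether the order of $\Or_n(g)$ can be attained without information on $\psi$. The answer is not obvious, since a logarithmic loss can be unavoidable in severely ill-posed problems (Tsybakov (2000)).

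We answer this question. If $g\in\LL^2(\R)$ and $\E[Z_1^2\ln(e+|Z_1|)]<\infty$, one estimator $\tilde g$, with no constant to calibrate, satisfies
$$\E\|\tilde g-g\|^2\le(1+\eps)\Or_n(g)+K_\eps/n\qquad\mbox{for every }\eps>0.$$
Since $\Or_n(g)$ involves only the second moment, one might expect the logarithm in the moment condition to be superfluous. We prove that it is not, whatever the estimator, and we determine the loss incurred under weaker conditions.

The penalty is that of Mallows (1973). Cavalier {\it et al.} (2002) proved that it is asymptotically exact in Gaussian inverse problems with a known, mildly ill-posed operator. Here the operator is unknown and may be severely ill-posed. What makes the rule work is the link between the decay of $\psi$ and the smoothness of $g$, which Kappus (2014, 2015) pointed out when discussing rates. We turn it into an inequality (Lemma \ref{key}): the noise level $|\psi|^{-2}$ can increase quickly only at frequencies where $g^*$ carries energy. As a result, the fluctuations of the criterion are controlled by the bias of the oracle.

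The assumptions are given in Section 2 and illustrated in Section 3. Section 4 defines the estimator and states the oracle inequality (Theorem \ref{upper}), the impossibility result (Theorem \ref{lower}) and the rates. Section 5 contains the proofs, and the Appendix recalls two classical tools.

\section{Framework and assumptions.}
The step $\Delta$ is fixed and $g\neq0$. We write $Z=Z_1$ and $\sigma^2=\E(Z^2)$, and we denote by $\|\cdot\|$ and $\|\cdot\|_1$ the norms of $\LL^2(\R)$ and $\LL^1(\R)$. For $s\in[0,1]$, consider the assumptions
\begin{itemize}
\item[(A1)] $g\in\LL^2(\R)$.
\item[(A2$(s)$)] $T_g(A):=\int_{|x|>A}x^2\nu(x)dx=o((\ln A)^{-s})$ as $A\to\infty$.
\end{itemize}
Assumption (A1) is needed to define the loss, and (A2$(0)$) means that $\sigma^2<\infty$. Assumption (A2$(s)$) holds if $\int x^2\ln^s(e+|x|)\nu(x)dx<\infty$, which is equivalent to $\E[Z^2\ln^s(e+|Z|)]<\infty$ (Sato (1999), Theorem 25.3).

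To obtain uniform bounds, we call a family $\G$ of functions $g=x\nu$ {\em $s$-uniform} if
$$\sup_\G\|g\|<\infty,\quad \inf_\G\int x^2\nu(x)dx>0,\quad \lim_{m\to\infty}\sup_\G\|g-g_m\|=0,\quad \lim_{A\to\infty}(\ln A)^s\sup_\G T_g(A)=0.$$
A single $g$ satisfying (A1) and (A2$(s)$) forms an $s$-uniform family.

\begin{prop}\label{prelim}
Let $\G$ be $s$-uniform. Then $\|g\|_1$, $\sigma^2$ and $\sigma^{-2}$ are bounded on $\G$, and
$$t(A):=\sup_\G\E(Z^2\1_{|Z|>A})=o((\ln A)^{-s}).$$
Moreover, the signed measure $z\PP(Z\in dz)$ has a density $h$ with $\|h\|\le\Delta\|g\|$.
\end{prop}

\noindent{\bf Proof.} Put $M_2=\int x^2\nu$. We have $M_2\le A^{3/2}\|g\|+T_g(A)$, $\|g\|_1\le\sqrt2\|g\|+M_2$ and $\sigma^2=\Delta M_2+\Delta^2(\int g)^2$. This gives the first claim.

For $A\ge1$, write $Z=X+Y$, where $X$ collects the jumps of modulus at most $\sqrt A$. The first four cumulants of $X$ are $O(A^{1/2})$, except the fourth which is $O(A)$, and the first two are bounded. Hence $\E X^4\le CA$. Also $\E Y^2\le CT_g(\sqrt A)$. The bound $Z^2\1_{|Z|>A}\le4Y^2+16X^4/A^2$ gives the second claim.

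Finally, the Fourier transform of $z\PP(Z\in dz)$ is $\Delta g^*\psi$, and $|\psi|\le1$. (This density is also used by Comte and Genon-Catalot (2010).) $\Box$

\section{Examples.}\label{examples}
\subsection{Compound Poisson processes.}
Let $\nu=cf$, where $f$ is a bounded probability density with $\int x^2\ln(e+|x|)f(x)dx<\infty$. Then (A1) and (A2$(1)$) hold. In particular, Pareto jumps of any tail index larger than $2$ are allowed.

\subsection{Gamma processes.}
For $\nu(x)=\beta x^{-1}e^{-\alpha x}\1_{x>0}$, we have $g^*(u)=\beta/(\alpha-iu)$ and $|\psi(u)|=(1+u^2/\alpha^2)^{-\beta\Delta/2}$. Assumptions (A1) and (A2$(1)$) hold. They also hold for bilateral Gamma and variance Gamma processes.

\subsection{Tempered stable subordinators.}
Let $\nu(x)=cx^{\delta-3/2}e^{-\beta x}\1_{x>0}$ with $0<\delta<1/2$, and put $c'=c\,\Gamma(\delta+1/2)$. Then $g^*(u)=c'(\beta-iu)^{-\delta-1/2}$ and, as $u\to+\infty$,
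$$-\ln|\psi(u)|\sim c''u^{1/2-\delta},\qquad c''=\frac{\Delta c'\sin(\pi(2\delta+1)/4)}{1/2-\delta}.$$
This model is excluded from the adaptive theorem of Comte and Genon-Catalot, because $\psi$ decays faster than any power. It satisfies (A1) and (A2$(1)$).

\section{Statistical strategy}
\subsection{The collection of estimators}
Fix $s\in[0,1]$. The main case is $s=1$. For $n\ge3$, set
$$\lambda_n=(\ln n)^{1-s},\qquad A_n=\frac{\sqrt{n\lambda_n}}{\ln n},\qquad \bar Z_k=Z_k\1_{|Z_k|\le A_n}.$$
We estimate $\psi$, $\theta=-i\psi'$ and $\sigma^2$ by
$$\hat\psi(u)=\frac1n\sum_{k=1}^ne^{iuZ_k},\qquad\hat\theta(u)=\frac1n\sum_{k=1}^n\bar Z_ke^{iuZ_k},\qquad\hat\sigma^2=\frac1n\sum_{k=1}^n\bar Z_k^2.$$
As in Neumann (1997), let $1/\tilde\psi=\1_{|\hat\psi|>n^{-1/2}}/\hat\psi$. For real $m\ge0$, define
$$\hat g_m(x)=\frac1{2\pi\Delta}\int_{-\pi m}^{\pi m}e^{-iux}\frac{\hat\theta(u)}{\tilde\psi(u)}du,\qquad
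\hat v_n(m)=\frac{\hat\sigma^2}{2\pi n\Delta^2}\int_{-\pi m}^{\pi m}\frac{du}{|\tilde\psi(u)|^2}.$$
These are the projection estimators of Comte and Genon-Catalot, except that the truncation, which they use inside a proof, is here part of the definition.

\subsection{Study of the adaptive estimator}
The admissible cutoffs are determined by the data:
$$\mathcal M_n=\{m\in[0,n]:\ \|\hat g_m\|^2\le\|\hat g_{\ln n}\|^2+1\}.$$
This set is a compact interval containing $0$. We put $\tilde g=\hat g_{\hat m}$, where $\hat m$ is the smallest minimizer on $\mathcal M_n$ of
\begin{equation}\label{crit}
-\|\hat g_m\|^2+(1+\lambda_n)\hat v_n(m).
\end{equation}
For $s=1$, we have $\lambda_n=1$ and the penalty is twice the estimated variance.

\begin{thm}\label{upper}
Let $\G$ be $s$-uniform and let $\eps>0$. There is a constant $K=K(\G,s,\Delta,\eps)$ such that, for all $n\ge3$ and all $g\in\G$,
\begin{equation}\label{main}
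\E\|\tilde g-g\|^2\le(1+\eps)\inf_{m\ge0}\big\{\|g-g_m\|^2+\lambda_nv_n(m)\big\}+K\frac{\lambda_n}n.
\end{equation}
If $s=1$, then in addition
\begin{equation}\label{main2}
\E\Big(\inf_{m\ge0}\|\hat g_m-g\|^2\Big)\ge(1-\eps)\Or_n(g)-\frac Kn.
\end{equation}
\end{thm}

Since $\Delta|g^*\psi|\le\sigma$, we have $\|g_m\|^2\le nv_n(m)$, and therefore
\begin{equation}\label{floor}
\Or_n(g)\ge\|g\|^2/n.
\end{equation}
So the remainder never affects the rate. Moreover, if $n\Or_n(g)$ stays bounded along a subsequence, then so do the optimal cutoffs, and $g=g_m$ for some $m$. This gives the following corollary.

\begin{cor}\label{exact}
Take $s=1$ and assume {\rm (A1)} and {\rm (A2$(1)$)}. If $g^*$ does not have compact support, then as $n\to\infty$,
$$\E\|\tilde g-g\|^2\sim\E\Big(\inf_{m\ge0}\|\hat g_m-g\|^2\Big)\sim\Or_n(g).$$
Otherwise, $\E\|\tilde g-g\|^2=O(1/n)$.
\end{cor}

Thus $\hat m$ does asymptotically as well as the best cutoff chosen with knowledge of both $g$ and the sample.

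\subsection{Optimality of the moment condition}
The next result applies to all estimators, spectral or not.

\begin{thm}\label{lower}
Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing, and let $\mu_n\ge1$ satisfy $\mu_n\omega(n)=o(\ln n)$. For every sequence of estimators $\check g_n=\check g_n(Z_1,\dots,Z_n)$, there exists $g=x\nu\in\LL^2(\R)$ with $\int x^2\omega(|x|)\nu(x)dx<\infty$ such that
$$\limsup_{n\to\infty}\frac{\E\|\check g_n-g\|^2}{\mu_n\Or_n(g)}=+\infty.$$
\end{thm}

Take $\mu_n=1$ and recall (\ref{floor}). Under a moment $x^2\omega(|x|)$ with $\omega=o(\ln)$, no estimator satisfies a bound $C\Or_n(g)+K/n$ for all $g$, even if $C$ and $K$ depend on $g$. Now take $\omega(x)=\ln^s(e+x)$ with $s<1$. Then $\lambda_n$ cannot be replaced in (\ref{main}) by any $\mu_n=o(\lambda_n)$. In particular, under a second moment alone, a loss of order $\ln n$ can be achieved and cannot be reduced.

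\begin{rmk}
The constant $K$ is not explicit; it depends on the speed of the convergences in the definition of $\G$. The index $s$ is an input of the procedure, and we do not adapt to it. The choice $s=1$ covers every process with a moment of order larger than $2$.
\end{rmk}

\subsection{Discussion about the rates}
Here $s=1$. Corollary \ref{exact} gives exact asymptotics for the examples of Section \ref{examples}. For the Gamma process, with $b=\beta\Delta$,
$$\E\|\tilde g-g\|^2\sim\frac{\beta^2}{\pi\alpha}\,\frac{2b+2}{2b+1}\Big(\frac{1+b}{nb}\Big)^{1/(2b+2)}.$$
For the tempered stable subordinator,
$$\E\|\tilde g-g\|^2\sim\frac{c'^2}{2\pi\delta}\Big(\frac{\ln n}{2c''}\Big)^{-4\delta/(1-2\delta)}.$$

For $a>0$, let $\mathcal S(a,Q)$ be the $1$-uniform family of all $g=x\nu$ such that
$$\int|g^*(u)|^2(1+u^2)^adu\le Q,\qquad\int x^2\ln^2(e+|x|)\nu(x)dx\le Q,\qquad\int x^2\nu(x)dx\ge\frac1Q.$$
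Let $\mathcal S(a,Q,\beta)$ be the subfamily on which $|\psi(u)|\ge Q^{-1}(1+u^2)^{-\beta\Delta/2}$ for all $u$.

\begin{prop}\label{rates}
For $Q$ large enough, the minimax risk and the maximal risk of $\tilde g$ are both of order
\begin{itemize}
\item[(i)] $n^{-2a/(2a+1)}$ on $\mathcal S(a,Q)$, if $a>1/2$;
\item[(ii)] $(\ln n)^{-4a/(1-2a)}$ on $\mathcal S(a,Q)$, if $a<1/2$;
\item[(iii)] $n^{-2a/(2a+2\beta\Delta+1)}$ on $\mathcal S(a,Q,\beta)$, if $a<1/2$ and $\beta\ge0$.
\end{itemize}
\end{prop}

Rates of type (i) and (iii) are known for similar classes (Comte and Genon-Catalot (2010), Kappus (2015), Coca (2018)). The point here is that a single estimator attains all three. Note the transition from polynomial to logarithmic rates at $a=1/2$.

\section{Proofs}
\subsection{Proof of Theorem \ref{upper}.}
We write $\lambda=\lambda_n$. The constants $c,C$ depend only on $\G$, $s$ and $\Delta$. We work on the positive frequency axis, with $\|F\|_U^2=\int_0^U|F|^2$. Set
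$$G=\Delta g^*,\qquad\hat G=\hat\theta/\tilde\psi,\qquad\Gamma=\hat G-G,\qquad w=|\psi|^{-2}\ge1,$$
$$B(U)=\int_U^\infty|G|^2,\qquad\Phi(U)=\int_0^Uw,\qquad W(U)=\max_{[0,U]}w,$$
$$V(U)=\frac{\sigma^2}n\Phi(U),\qquad\hat V(U)=\frac{\hat\sigma^2}n\|1/\tilde\psi\|_U^2,\qquad \ell(U)=B(U)+\|\Gamma\|_U^2.$$
For $U=\pi m$, the quantities $B$, $V$, $\hat V$, $\ell$ and $\|\hat G\|_U^2$ are equal to $\pi\Delta^2$ times $\|g-g_m\|^2$, $v_n(m)$, $\hat v_n(m)$, $\|\hat g_m-g\|^2$ and $\|\hat g_m\|^2$ respectively. Let $R=B+\lambda V$, let $U^*$ minimize $R$, and let $\hat U=\pi\hat m$. Since $|\hat G|\le n$, the definition of $\mathcal M_n$ gives
\begin{equation}\label{crude}
\ell(\hat U)\le Cn^2\ln n.
\end{equation}

\begin{lem}\label{key}
For all $U,U'\ge0$,
$$W(U)\le2W(U')+4B(U')\Phi(U),\qquad W(U)\le\exp\big(2\sqrt{B(0)U}\big).$$
\end{lem}

\noindent{\bf Proof.} By (\ref{basic}), $|w'|\le2|G|w$. The second bound follows from the Cauchy--Schwarz inequality. The first one is trivial for $U\le U'$. For $U>U'$,
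\begin{align*}
W(U)&\le W(U')+2\int_{U'}^U|G|w\le W(U')+2\sqrt{B(U')W(U)\Phi(U)}\\
&\le W(U')+\tfrac12W(U)+2B(U')\Phi(U).\qquad\Box
\end{align*}

In particular, $R(U^*)\to0$ uniformly on $\G$.

\medskip\noindent{\em Reduction to sequences.} Let $n\to\infty$, possibly along a subsequence. Let $g\in\G$ depend on $n$, and let $\rho=\rho_n$ satisfy
\begin{equation}\label{rho}
R(U^*)\le\rho,\qquad\rho\to0,\qquad n\rho/\lambda\to\infty.
\end{equation}
We shall prove that
\begin{align}
\E\,\ell(\hat U)&\le(1+o(1))\rho,\label{goal1}\\
\E\inf_U\ell(U)&\ge(1-o(1))\rho\qquad\mbox{if $s=1$ and $\rho=R(U^*)$.}\label{goal2}
\end{align}
This is enough. Indeed, suppose that (\ref{main}) fails for some $\eps\le1$. Then for each $k$ there are $n=n_k$ and $g\in\G$ with $\E\,\ell(\hat U)>(1+\eps)R(U^*)+k\lambda/n$. By (\ref{crude}), $n_k\to\infty$. The choice $\rho=R(U^*)+\min(k,\sqrt n)\lambda/(2n)$ satisfies (\ref{rho}) and contradicts (\ref{goal1}). Similarly, a failure of (\ref{main2}) gives a sequence along which $nR(U^*)\to\infty$ and (\ref{goal2}) is false.

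From now on $n$ is large. We denote by $\eps_n$ deterministic sequences tending to $0$, and by $D$ nonnegative random variables with $\E D=o(\rho)$. Both may change from line to line.

\medskip\noindent{\em Effective dimension.} Let $C_0=8\sup_\G B(0)+1+\pi\Delta^2$, and define $\bar U$ by $\lambda V(\bar U)=3C_0$. Thus $U^*\le\bar U$. Lemma \ref{key}, applied with $U'=U^*$ and then with $U'=0$, gives
$$W(\bar U)\le4+8B(0)\Phi(U^*)+4B(U^*)\Phi(\bar U).$$
Hence
\begin{equation}\label{Wbar}
\lambda W(\bar U)/n\le C\rho.
\end{equation}
Put $d(U)=\Phi(U)/W(U)$. Then
\begin{equation}\label{d1}
c\,\lambda V(U)/\rho\le d(U)\le Cn\qquad\mbox{for }0<U\le\bar U.
\end{equation}
Lemma \ref{key} also gives $1/d(U)\le2W(U')/\Phi(U)+4B(U')$. If $\lambda V(U)\ge\eps\rho$, then $\Phi(U)\ge c\eps n\rho/\lambda\to\infty$. Taking $U'$ fixed and large, we obtain, for every $\eps>0$,
\begin{equation}\label{d2}
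\inf\{d(U):\ \lambda V(U)\ge\eps\rho\}\to\infty.
\end{equation}

The following three propositions are proved in the next subsections.

\begin{prop}\label{events}
There are events $\Omega\subset\Omega_0$ with $\PP(\Omega_0^c)=O(n^{-4})$ and $\PP(\Omega^c)=O(\rho^2)$ such that the following holds. On $\Omega_0$, $\|\hat G\|_{\hat U}^2\le C_0$. On $\Omega$, we have $U^*/\pi\in\mathcal M_n$, $\hat U\le\bar U$, and $|\hat V(U)-V(U)|\le\eps_nV(U)$ for all $U\le\bar U$.
\end{prop}

\begin{prop}\label{noise}
On $\Omega$, simultaneously for all $U\le\bar U$,
$$\|\Gamma\|_U^2\le V(U)+\eps_n\lambda V(U)+D.$$
For each deterministic sequence $U=U(n)$ with $\lambda V(U)\le\rho$, we also have $\|\Gamma\|_U^2\ge V(U)-D$ on $\Omega$.
\end{prop}

\begin{prop}\label{cross}
On $\Omega$, $\big|\int_{U^*}^{\hat U}\overline G\,\Gamma\big|\le\eps_nR(\hat U)+D$.
\end{prop}

\noindent{\em Conclusion.} On $\Omega$, compare the values of the criterion (\ref{crit}) at $\hat U$ and at $U^*$, and expand $|\hat G|^2=|G+\Gamma|^2$. This gives
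$$B(\hat U)+(1+\lambda)\hat V(\hat U)-\|\Gamma\|_{\hat U}^2\le B(U^*)+(1+\lambda)\hat V(U^*)-\|\Gamma\|_{U^*}^2+2\,{\rm Re}\int_{U^*}^{\hat U}\overline G\,\Gamma.$$
By the three propositions, the left side is at least $(1-\eps_n)R(\hat U)-D$, and the right side is at most $\rho+\eps_nR(\hat U)+D$. Hence $R(\hat U)\le\rho+D$, and
$$\ell(\hat U)\le(1+\eps_n)R(\hat U)+D\le\rho+D\qquad\mbox{on }\Omega.$$
On $\Omega_0$ we have $\ell(\hat U)\le C$. With (\ref{crude}), this yields $\E(\ell(\hat U)\1_{\Omega^c})=O(\rho^2+n^{-2}\ln n)=o(\rho)$. This proves (\ref{goal1}).

For (\ref{goal2}), fix an integer $k$. Apply the second part of Proposition \ref{noise} at the points where $V=j\rho/k$, $0\le j\le k$. Since $\|\Gamma\|_U$ increases with $U$, we have on $\Omega$, for all $U\ge0$,
$$\ell(U)\ge B(U)+\min(V(U),\rho)-\rho/k-D\ge(1-1/k)\rho-D.$$
As $k$ is arbitrary, (\ref{goal2}) follows. $\Box$

\subsection{Proof of Proposition \ref{events}.}
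Let $\eta=\max\{1/n,(\ln n)^st(n^{1/4})\}$, which tends to $0$ by Proposition \ref{prelim}. Set $\delta=(\ln(1/\eta))^{-1/2}\to0$ and $a_n=\delta A_n$. Then $n^{1/4}\le a_n\le\sqrt n$, so $t(a_n)\le\eta\lambda/\ln n$. Define
$$Y_k=Z_k\1_{|Z_k|\le a_n},\qquad N=\#\{k:|Z_k|>a_n\},\qquad U_0=\pi\ln n,$$
$$f=\frac{\hat\psi}\psi-1,\qquad\xi=\frac{\hat\theta-\theta}\psi,\qquad\zeta(u)=\frac1{n\psi(u)}\sum_{k=1}^n\big(Y_ke^{iuZ_k}-\E(Y_ke^{iuZ_k})\big).$$
The events are
\begin{align*}
\Omega_0&=\Big\{N\le\delta\ln n,\ \ \Big|\frac1n\sum_kY_k^2-\E Y_1^2\Big|\le\sqrt\delta,\ \ \sup_{[0,U_0]}|f|\le\frac12,\ \ \|\zeta\|_{U_0}\le\frac18\Big\},\\
\Omega&=\Omega_0\cap\Big\{\sup_{[0,\bar U]}|f|\le\rho^{1/4},\ \ \|\zeta\|_{U^*}\le\rho^{1/4}\Big\}.
\end{align*}

\noindent{\em Probabilities.} We have $\E N\le nt(a_n)/a_n^2\le\eta\delta^{-2}\ln n$. Chernoff's bound gives
$$\PP(N>\delta\ln n)\le(e\eta/\delta^3)^{\delta\ln n}=n^{-(1+o(1))/\delta}.$$
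As $a_n^2\le\delta^2n/\ln n$ and ${\rm Var}(Y_1^2)\le a_n^2\sigma^2$, Bernstein's inequality shows that the second condition in $\Omega_0$ fails with probability at most $2n^{-c/\delta}$.

Let $p\ge1$ be an integer. Rosenthal's inequality, with $a_n^2\le n$, gives $\E|\zeta|^{2p}\le C_p(w/n)^p$ and $\E|f|^{2p}\le C_p(w/n)^p$ at every frequency. Moreover, $f(0)=0$, and
$$f'(u)=\frac i{n\psi(u)}\sum_{k=1}^n(Z_k-G(u))e^{iuZ_k}$$
is centered, with $\E|f'|^2\le Cw/n$. Now $\sup_{[0,U]}|f|^{2p}\le2p\int_0^U|f|^{2p-1}|f'|$. The Cauchy--Schwarz and Minkowski inequalities then yield
$$\E\sup_{[0,U]}|f|^{2p}\le C_p\frac{\Phi(U)}n\Big(\frac{W(U)}n\Big)^{p-1},\qquad\E\|\zeta\|_U^{2p}\le C_p\Big(\frac{\Phi(U)}n\Big)^p.$$
By Lemma \ref{key}, $W(U_0)$ and $\Phi(U_0)$ are $n^{o(1)}$. Taking $p=5$ gives $\PP(\Omega_0^c)=O(n^{-4})$. Taking $p=6$ and using (\ref{Wbar}) and $\Phi(U^*)/n\le C\rho$ gives $\PP(\Omega^c)=O(\rho^2)$.

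\medskip\noindent{\em Properties on $\Omega_0$.} At every frequency,
$$|\xi-\zeta|\le\sqrt w\,\big(A_nN/n+t(a_n)/a_n\big)\le2\delta\sqrt{\lambda w/n},$$
because $\eta\le\delta^2$. Hence, for all $U$,
\begin{equation}\label{xizeta}
\|\xi-\zeta\|_U^2\le C\delta^2\lambda V(U).
\end{equation}
Likewise, $|\hat\sigma^2-\sigma^2|\le\sqrt\delta+A_n^2N/n+t(a_n)\le\eps_n$. On $[0,U_0]$ we have $|\hat G|\le2|G|+2|\xi|$, and $\|\xi\|_{U_0}\le1/4$ by (\ref{xizeta}). Therefore $\|\hat G\|_{U_0}^2\le8B(0)+1$. The definition of $\mathcal M_n$ then gives $\|\hat G\|_{\hat U}^2\le C_0$.

\medskip\noindent{\em Properties on $\Omega$.} By (\ref{Wbar}), $n|\hat\psi|^2\ge c/\rho>1$ on $[0,\bar U]$. On this interval we thus have $\tilde\psi=\hat\psi$, $|\hat V-V|\le\eps_nV$ and
\begin{equation}\label{Gamma}
\Gamma=\frac{\xi-Gf}{1+f}.
\end{equation}
The criterion vanishes at $0$, so $\lambda\hat V(\hat U)\le\|\hat G\|_{\hat U}^2\le C_0<\lambda\hat V(\bar U)$. Hence $\hat U\le\bar U$.

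Finally, $U^*\le\Phi(U^*)\le Cn\rho\le n$, and $\|\Gamma\|_{U^*}\le\eps_n$ by (\ref{xizeta}) and (\ref{Gamma}). Hence
$$\|\hat G\|_{U^*}^2-\|\hat G\|_{U_0}^2\le2B(U_0)+2\|\Gamma\|_{U^*}^2\le\eps_n,$$
and $U^*/\pi\in\mathcal M_n$. $\Box$

\subsection{Proof of Proposition \ref{noise}.}
{\em Step 1: variance in one direction.} We claim that, for every deterministic $F\in\LL^2([0,U])$,
\begin{equation}\label{weak}
\E\Big|\int_0^U\overline F\zeta\Big|^2\le\kappa(d(U))V(U)\|F\|_U^2,\qquad\kappa(d):=C\big(d^{-1/4}+t(d^{1/4})\big).
\end{equation}
Assume $\|F\|_U=1$ and set $\Theta(z)=\int_0^Ue^{iuz}\overline{F(u)}\,\psi(u)^{-1}du$. Then $\sup|\Theta|^2\le\Phi(U)$ and $\|\Theta\|^2\le2\pi W(U)$. By Proposition \ref{prelim}, for any $A>0$, $n$ times the left side of (\ref{weak}) is at most
$$\E(Z^2|\Theta(Z)|^2)\le A\int|h||\Theta|^2+t(A)\Phi(U)\le\Phi(U)\Big(\frac{CA}{\sqrt{d(U)}}+t(A)\Big).$$
Taking $A=d(U)^{1/4}$ proves (\ref{weak}). Note that $\kappa(d)=o((\ln d)^{-s})$ as $d\to\infty$.

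\medskip\noindent{\em Step 2: uniform bound for $\zeta$.} Fix $\eps\in(0,1]$. Consider $U\le\bar U$ with $\lambda V(U)\ge\eps\rho$, and write $V$, $d$ for $V(U)$, $d(U)$. Apply Lemma \ref{bousquet} to $\zeta$ in $\LL^2([0,U])$, viewed as a real Hilbert space. We have
$$\E\|\zeta\|_U\le\sqrt V,\qquad\varsigma^2\le\kappa(d)V,\qquad b=2a_n\sqrt{\Phi(U)}/n.$$
By (\ref{d1}) and (\ref{d2}), uniformly in such $U$,
$$\varsigma^2\ln d=o(\lambda V),\qquad b\ln d\le C\delta\sqrt{\lambda V}.$$
Take $x=y\ln d$ with $y\ge1$. With probability at least $1-d^{-y}$, we get $\|\zeta\|_U\le\sqrt V+\eps(1+y)\sqrt{\lambda V}$, and hence $\|\zeta\|_U^2\le V+3\eps(1+y)^2\lambda V$. Integrating over $y\ge2$ gives
\begin{equation}\label{excess}
\E\big(\|\zeta\|_U^2-V-27\eps\lambda V\big)_+\le C\lambda Vd^{-2}.
\end{equation}
Define $u_0<\dots<u_J=\bar U$ by $\lambda V(u_j)=\min\{\eps\rho(1+\eps)^j,3C_0\}$. By (\ref{d1}) and (\ref{d2}),
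$$\sum_j\frac{\lambda V(u_j)}{d(u_j)^2}\le\frac{C\rho^{3/2}}{\min_jd(u_j)^{1/2}}\sum_j(\lambda V(u_j))^{-1/2}=o(\rho).$$
Sum (\ref{excess}) over the $u_j$, and use the monotonicity of $\|\zeta\|_U$ in $U$. We obtain, for all $U\le\bar U$,
$$\|\zeta\|_U^2\le V(U)+55\eps\lambda V(U)+28\eps\rho+D.$$
This holds for each fixed $\eps$, so we may let $\eps$ tend to $0$ slowly enough. Thus
\begin{equation}\label{zeta}
\|\zeta\|_U^2\le V(U)+\eps_n\lambda V(U)+D\qquad\mbox{for all }U\le\bar U.
\end{equation}

\medskip\noindent{\em Step 3: from $\zeta$ to $\Gamma$.} For any fixed $U'$, (\ref{Wbar}) gives
$$\E\|Gf\|_{\bar U}^2\le\frac1n\int_0^{\bar U}|G|^2w\le\frac{B(0)W(U')}n+CB(U')\rho.$$
Since $U'$ is arbitrary and $n\rho\to\infty$, the left side is $o(\rho)$. On $\Omega$, (\ref{Gamma}) reads $\Gamma-\zeta=(\xi-\zeta-Gf-f\zeta)/(1+f)$. With (\ref{xizeta}) and (\ref{zeta}), we deduce that on $\Omega$,
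\begin{equation}\label{lin}
\|\Gamma-\zeta\|_U^2\le\eps_n\lambda V(U)+D\qquad\mbox{for all }U\le\bar U.
\end{equation}
Now $\|\Gamma\|_U^2\le(1+\eps)\|\zeta\|_U^2+(1+1/\eps)\|\Gamma-\zeta\|_U^2$. Letting $\eps$ tend to $0$ slowly gives the first assertion.

\medskip\noindent{\em Step 4: lower bound.} Let $U$ be deterministic with $\lambda V(U)\le\rho$. We have $\E Y_1^2=\sigma^2-o(1)$ and $|\E(Y_1e^{iuZ_1})|\le|G\psi|(u)+t(a_n)/a_n$. Therefore
$$\E\|\zeta\|_U^2=\frac1n\int_0^U\big(\E Y_1^2-|\E(Y_1e^{iuZ_1})|^2\big)w(u)du=V(U)-o(\rho).$$
By (\ref{zeta}), the positive part of $\|\zeta\|_U^2-V(U)$ has expectation $o(\rho)$. Hence so does its negative part. Finally, $\|\Gamma\|_U^2\ge\|\zeta\|_U^2-2\|\zeta\|_U\|\Gamma-\zeta\|_U$. On $\Omega$, the last product has expectation $o(\rho)$ by (\ref{lin}) and the Cauchy--Schwarz inequality. $\Box$

\subsection{Proof of Proposition \ref{cross}.}
We work on $\Omega$ and put $X=|\int_{U^*}^{\hat U}\overline G\,\Gamma|$. Fix $M\ge1$. Let $U_-$ be the smallest $U\ge0$ with $B(U)\le M\rho$, and define $U_+$ by $\lambda V(U_+)=M\rho$. Then $U_-\le U^*\le U_+\le\bar U$.

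Suppose first that $\hat U\notin[U_-,U_+]$, so that $R(\hat U)\ge M\rho$. If $\hat U>U_+$, then $X^2\le B(U^*)\|\Gamma\|_{\hat U}^2$. If $\hat U<U_-$, then $X^2\le B(\hat U)\|\Gamma\|_{U^*}^2$. In both cases Proposition \ref{noise} gives $X^2\le R(\hat U)(2\rho+D)$, so
$$X\le2M^{-1/2}R(\hat U)+M^{1/2}D.$$

Suppose now that $\hat U\in[U_-,U_+]$. Then $X\le2X'$, where $X'=\sup_{U_-\le U\le U_+}|\int_{U_-}^U\overline G\,\Gamma|$. Divide $[U_-,U_+]$ into $k$ intervals $I_j$ with $\int_{I_j}|G|^2\le M\rho/k$. Then
$$X'\le\sqrt{M\rho}\,\|\Gamma-\zeta\|_{U_+}+\sum_{j=1}^k\Big|\int_{I_j}\overline G\zeta\Big|+\sqrt{M\rho/k}\,\|\zeta\|_{U_+}.$$
By (\ref{lin}) and (\ref{weak}),
$$\E(X'\1_\Omega)\le o(\rho)+M\rho\sqrt{k\,\kappa(d(U_+))}+M\rho/\sqrt k.$$
Since $d(U_+)\to\infty$ by (\ref{d2}) and $k$ is arbitrary, $\E(X'\1_\Omega)=o(\rho)$.

Thus $X\le2M^{-1/2}R(\hat U)+D$ for each fixed $M$. It remains to let $M$ tend to infinity slowly. $\Box$

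\subsection{Proof of Theorem \ref{lower}.}
Replacing $\nu$ by $\Delta\nu$, we may assume $\Delta=1$. The hypotheses imply $\omega(x)\le C\ln(e+x)$. We use a two-point argument in the spirit of Brown and Low (1996), repeated at infinitely many scales. At each scale, a cloud of very small jumps blurs a narrow cluster of rare large jumps, and an oscillation of that cluster has to be detected.

Let $q$ be the probability density proportional to $(\sin(x/4)/x)^4\star\1_{[-1,1]}$, where $\star$ denotes convolution. It is even, $q(x)\asymp(1+x^2)^{-2}$, and $q^*$ is supported in $[-1,1]$.

\begin{lem}\label{blur}
Let $P_S$ be a law with characteristic function $\psi_S=e^{-\phi}$, where $|\phi'|+|\phi''|\le C_1$. For real $F$ with $\int(1+x^2)^2F^2<\infty$,
$$\int\frac{(F\star P_S)^2}{q\star P_S}\le C(C_1)\sup_{{\rm supp}\,F^*}|\psi_S|^2\int(1+x^2)^2F(x)^2dx.$$
\end{lem}

\noindent{\bf Proof.} The second moment of $P_S$ is bounded in terms of $C_1$, so $q\star P_S(x)\ge c(1+x^2)^{-2}$. By Plancherel's formula, the left side is at most $C\|F^*\psi_S-(F^*\psi_S)''\|^2$. We conclude with Leibniz's rule and the bound $|\psi_S'|+|\psi_S''|\le C|\psi_S|$. $\Box$

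\medskip\noindent{\em Step 1: one block.} Fix an integer $i\ge1$ and let $n$ be large. With a small absolute constant $c_0$, set
$$\Lambda=\frac{\ln n}4,\qquad b=\sqrt n,\qquad p=c_0\Lambda n^{-3/4},\qquad\epsilon=\frac{2^{-i}}{\omega(n)},\qquad A=\sqrt{\epsilon/p}.$$
Thus $e^\Lambda=n^{1/4}$, $npe^{-\Lambda}=c_0\Lambda$, $p\le e^{-\Lambda}$ and $A\le n^{3/8}$. For $\tau\in\{0,1\}$, let $q_\tau(y)=q(y)(1+\tau\sin(\Lambda y))$, which is a probability density. The block is the finite L\'evy density $\nu^S+\nu^\tau$, where
$$\nu^S(x)=\Lambda\,\frac{b\Lambda}2e^{-b\Lambda|x|},\qquad\nu^\tau(x)=pb\,q_\tau(b(x-A)).$$
Direct computations give
$$\|x\nu^S\|^2\le C\Lambda/b,\quad\|x\nu^S\|_1=1/b,\quad\|x\nu^\tau\|^2\le Cp^2b(A^2+b^{-2}),\quad\|x\nu^\tau\|_1\le Cp(A+b^{-1}).$$
All four quantities tend to $0$ as $n\to\infty$, and so does $\int x^2\omega(|x|)\nu^S$. To bound the same integral for $\nu^\tau$, put $x=A+y/b$. Then $|x|\le n$ if $|y|\le n$, and $|x|\le|y|$ otherwise. Hence
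\begin{equation}\label{mom}
\int x^2\omega(|x|)(\nu^S+\nu^\tau)(x)dx\le Cp(A^2+1)\omega(n)+o(1)\le C2^{-i}.
\end{equation}
Since $q$ is even, the distance between the two versions of the block satisfies
\begin{equation}\label{dist}
\varrho^2:=\|x(\nu^1-\nu^0)\|^2\ge p^2bA^2\int q(y)^2\sin^2(\Lambda y)dy\ge c\,\epsilon\Lambda n^{-1/4}.
\end{equation}

\medskip\noindent{\em Step 2: information in one block.} Let $S$ be the increment generated by $\nu^S$. The characteristic function of $bS$ is $e^{-\phi}$, with $\phi(v)=\Lambda v^2/(\Lambda^2+v^2)$. The derivatives $\phi'$ and $\phi''$ are bounded by absolute constants. Moreover,
\begin{equation}\label{phi}
\phi(v)\le|v|/2\ \mbox{ for all }v,\qquad\phi(\pm\Lambda)=\Lambda/2.
\end{equation}
The Fourier transform of $q_1-q_0$ is supported in $\{||v|-\Lambda|\le1\}$. Let KL denote the Kullback--Leibler divergence. It is bounded by the $\chi^2$-divergence, so Lemma \ref{blur} gives
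$${\rm KL}(q_1\star P_{bS}\,\|\,q_0\star P_{bS})\le Ce^{-\Lambda}.$$
Also ${\rm KL}(q_1\|q_0)\le\ln2$, since $q_1\le2q_0$.

Let $P^\tau$ be the law of the increment generated by the block. The number $N$ of jumps coming from $\nu^\tau$ is Poisson with mean $p$ for both values of $\tau$. Conditioning on $N$, and using convexity and the data processing inequality, we get
\begin{equation}\label{KL}
n\,{\rm KL}(P^1\|P^0)\le n\big(Cpe^{-\Lambda}+\E(N\1_{N\ge2})\big)\le n(Cpe^{-\Lambda}+p^2)\le\Lambda/8,
\end{equation}
provided $c_0$ is small enough.

\medskip\noindent{\em Step 3: superposition.} Let $n_0=1$. We choose $n_1<n_2<\cdots$ recursively, each large enough for the requirements of this proof. For $\boldsymbol\tau\in\{0,1\}^{\{1,2,\dots\}}$, let $\nu_{\boldsymbol\tau}$ be the sum over $i$ of the blocks with parameters $(i,n_i,\tau_i)$, and let $g_{\boldsymbol\tau}=x\nu_{\boldsymbol\tau}$. We require that the $i$-th term of $g_{\boldsymbol\tau}$ have $\LL^1$ and $\LL^2$ norms at most $2^{-i}/n_{i-1}$. With (\ref{mom}), this shows that $g_{\boldsymbol\tau}\in\LL^1\cap\LL^2$, that $\int x^2\omega(|x|)\nu_{\boldsymbol\tau}\le C$, and that $\sigma^2\le C$.

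Let $n=n_i$, and denote by $C_i$ constants that depend on $i$ and $n_1,\dots,n_{i-1}$, but not on $n_i$ or $\boldsymbol\tau$. We bound $\Or_n(g_{\boldsymbol\tau})$ by using the cutoff $\pi m=b(1+\tau_i\Lambda)\le n$. The contributions are as follows.
\begin{itemize}
\item The earlier blocks have finite mass, and their part of $g_{\boldsymbol\tau}$ has a square integrable derivative. They contribute at most $C_i/b^2$ to the squared bias, and a factor at least $1/C_i$ to $|\psi|$.
\item The later blocks give a part of $g_{\boldsymbol\tau}$ with $\LL^1$ and $\LL^2$ norms at most $1/n$. They contribute at most $n^{-2}$ to the squared bias and, by (\ref{basic}), a factor at least $e^{-1}$ to $|\psi|$ on $[-n,n]$.
\item In block $i$, the Fourier transform of $x\nu^{\tau_i}$ is supported in $[-\pi m,\pi m]$. So this block contributes at most $C\Lambda/b$ to the squared bias. By (\ref{phi}), it contributes a factor at least $e^{-2p}e^{-|u|/(2b)}$ to $|\psi(u)|$.
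\end{itemize}
Therefore $v_n(m)\le C_ibe^{\tau_i\Lambda}/n$, and
\begin{equation}\label{ortau}
\Or_n(g_{\boldsymbol\tau})\le C_i\Lambda n^{-1/2}\ \mbox{ if }\tau_i=0,\qquad\Or_n(g_{\boldsymbol\tau})\le C_in^{-1/4}\ \mbox{ if }\tau_i=1.
\end{equation}

\medskip\noindent{\em Step 4: testing.} Take two sequences that differ only in $\tau_i$. Call the corresponding functions $g^0,g^1$, and the laws of the $n$-samples $\PP_0,\PP_1$. The other blocks add an independent variable with the same law in both cases. So ${\rm KL}(\PP_1\|\PP_0)\le\Lambda/8$ by (\ref{KL}). Let $E=\{\|\check g_n-g^1\|<\varrho/2\}$.

If $\PP_1(E)<1/2$, the risk at $g^1$ is at least $\varrho^2/8$. By (\ref{dist}) and (\ref{ortau}), this is at least $(\epsilon\Lambda/C_i)\,\Or_n(g^1)$.

If $\PP_1(E)\ge1/2$, we use the inequality $\PP_1(E)\ln(1/\PP_0(E))\le{\rm KL}(\PP_1\|\PP_0)+\ln2$. It gives $\PP_0(E)\ge n^{-1/16}/4$. The risk at $g^0$ is then at least $\varrho^2n^{-1/16}/16$, which is at least $(\epsilon n^{3/16}/C_i)\,\Or_n(g^0)$.

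Since $\mu_n\omega(n)=o(\ln n)$, we can choose $n_i$ so large that both factors exceed $i\mu_{n_i}$. Now draw the $\tau_i$ independently and uniformly. For each $i$, the set of $\boldsymbol\tau$ such that
$$\E_{\boldsymbol\tau}\|\check g_{n_i}-g_{\boldsymbol\tau}\|^2\ge i\,\mu_{n_i}\Or_{n_i}(g_{\boldsymbol\tau})$$
has probability at least $1/2$. By Fatou's lemma, some $\boldsymbol\tau$ belongs to infinitely many of these sets. $\Box$

\subsection{Proof of Proposition \ref{rates}.}
{\em Upper bounds.} On $\mathcal S(a,Q)$, we have $\|g-g_m\|^2\le Cm^{-2a}$ and
$$\ln w(u)\le2\int_0^u|G|\le C\Big(\int_0^u(1+v^2)^{-a}dv\Big)^{1/2}.$$
The right side is bounded if $a>1/2$, and is at most $Cu^{1/2-a}$ if $a<1/2$. Define $m_n$ as the integer part of
$$n^{1/(2a+1)},\qquad(2\ln n)^{2/(1-2a)},\qquad n^{1/(2a+2\beta\Delta+1)}$$
in cases (i), (ii) and (iii) respectively. Theorem \ref{upper}, with $m$ a small multiple of $m_n$, bounds the risk of $\tilde g$ by $Cm_n^{-2a}$.

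\medskip\noindent{\em Lower bounds.} Again we may assume $\Delta=1$. Write $m=m_n$. Let $\varphi$ be Meyer's wavelet (Meyer (1990)). It is a real Schwartz function with orthonormal integer translates, and $\varphi^*$ is supported in $\{2\le|u|\le9\}$. For $m<j\le2m$, put $\varphi_j(x)=\varphi(mx-j)$. For $\tau\in\{0,1\}^m$, let
$$q_\tau=q+\gamma\sum_j\tau_j\varphi_j,\qquad\gamma=c_0m^{-a}.$$
Since $\int\varphi=0$ and $\sum_j|\varphi_j|\le Cq$, the function $q_\tau$ is a probability density with $q/2\le q_\tau\le2q$ when $c_0$ is small. We also have $x\varphi_j(x)=(j/m)\varphi_j(x)+m^{-1}(mx-j)\varphi(mx-j)$. Hence, for large $m$ and all real $c_j$,
\begin{equation}\label{riesz}
\Big\|x\sum_jc_j\varphi_j\Big\|^2\asymp\frac1m\sum_jc_j^2.
\end{equation}
Take $\nu_\tau=\nu^S+q_\tau$, where, in cases (i), (ii) and (iii) respectively,
$$\nu^S=0,\qquad\nu^S(x)=\tfrac12m^{3/2-a}e^{-m|x|},\qquad\nu^S(x)=\beta x^{-1}e^{-x}\1_{x>0}.$$
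The Sobolev norm of order $a$ of $x\nu^S$ is bounded, by scaling in case (ii). That of $xq_\tau$ is bounded by (\ref{riesz}), since its spectrum lies in $[-9m,9m]$. So all the $x\nu_\tau$ belong to the relevant class when $Q$ is large.

The law $P_S$ generated by $\nu^S$ satisfies the hypothesis of Lemma \ref{blur}. For $|u|\ge m$, $|\psi_S(u)|^2$ is at most $1$, $\exp(-m^{1/2-a})$ and $m^{-2\beta}$ in the three cases. The law of $Z$ is $P_\tau=\sum_ke^{-1}q_\tau^{\star k}\star P_S/k!$. The Hellinger distance $\mathcal H$ is a metric which decreases under convolution, and its square is jointly convex. So, if $\tau$ and $\tau'$ differ in one coordinate, Lemma \ref{blur} gives
$$\mathcal H^2(P_\tau,P_{\tau'})\le\sum_k\frac{e^{-1}k^2}{k!}\,\mathcal H^2(q_\tau\star P_S,q_{\tau'}\star P_S)\le\frac{C\gamma^2}m\sup_{|u|\ge m}|\psi_S(u)|^2\le\frac{Cc_0^2}n.$$
Given an estimator of $g$, let $\hat\tau$ index the nearest function $x\nu_\tau$. For $c_0$ small, Lemma \ref{assouad} and (\ref{riesz}) show that the maximal risk is at least $c\gamma^2$, which is of order $m_n^{-2a}$. $\Box$

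\section{Appendix}
The first lemma is Bousquet's (2002) form of Talagrand's inequality, applied to the unit ball of a Hilbert space.

\begin{lem}\label{bousquet}
Let $X_1,\dots,X_n$ be i.i.d. and centered in a separable real Hilbert space, with $\|X_k\|\le b$. Let $S=\|\sum_kX_k\|$ and $\varsigma^2=n\sup_{\|F\|\le1}\E\langle F,X_1\rangle^2$. For $x>0$, with probability at least $1-e^{-x}$,
$$S\le\E S+\sqrt{2x(\varsigma^2+2b\,\E S)}+bx/3.$$
For every $\eps\in(0,1]$, the right side is at most $(1+\eps)\E S+\varsigma\sqrt{2x}+2bx/\eps$.
\end{lem}

The second is Assouad's lemma (Tsybakov (2009), Theorem 2.12), with $\mathcal H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$.

\begin{lem}\label{assouad}
Let $(P_\tau)_{\tau\in\{0,1\}^m}$ satisfy $n\mathcal H^2(P_\tau,P_{\tau'})\le1/2$ whenever $\tau$ and $\tau'$ differ in one coordinate. Every estimator $\hat\tau$ based on $n$ i.i.d. observations from $P_\tau$ satisfies $\max_\tau\E_\tau\#\{j:\hat\tau_j\ne\tau_j\}\ge m/8$.
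\end{lem}

\end{document}
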